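\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\bf\LARGE A Short Proof of the PDE Barriers to Identifiability\\[4pt] in Infinite Mixture Models}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Le, Bariletto, Rinaldo and Ho proved that a mixing measure with a locally positive density is not identifiable when the kernel solves a linear differential or difference-differential equation in its parameter. We prove both of their theorems at once, in two paragraphs, using one integration by parts and the evaluation of a function at one point. The perturbation of the mixing measure is of the same form as theirs, but their duality argument, their zero-mass step and their separate treatment of shifts are no longer needed. Neither is their hypothesis that the shifted balls be disjoint. We also show that the theorem becomes false if the coefficients are allowed one derivative fewer. Finally, we give short proofs of their over-parameterisation criterion and of the identifiability of their super-exponential kernel.
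\end{abstract}

\section{Introduction}

A mixture model accounts for heterogeneity by giving each observation its own latent parameter. If that parameter has law $G_*$ on $\Theta\subset\mathbb R^d$, and the observation is then drawn from the kernel $f(\cdot\mid\theta)$, the data have density
\begin{equation}\label{eq:model}
p_{G_*}(x)=\int_\Theta f(x\mid\theta)\,G_*(d\theta),\qquad x\in\mathcal X.
\end{equation}
In an \emph{infinite mixture model}, the \emph{mixing measure} $G_*$ need not have finite support. A sample reveals at most $p_{G_*}$, so any attempt to estimate $G_*$ starts with the question of \emph{identifiability}: can a second mixing measure produce the same density?

\citet{le2026} showed that it can whenever $f$ solves a non-trivial linear equation in $\theta$ and $G_*$ has a density bounded below on the relevant region. Their Theorem~1 treats differential equations, and their Theorem~2 treats equations that also involve shifted values of $\theta$. Between them, the two results cover the Gaussian, Student-$t$, gamma, beta, Dirichlet and several other families.

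\subsection{Contributions of the article}

Our purpose is to prove these two theorems as directly as possible. The idea is visible for the Gaussian kernel with mean $\mu$ and variance $\nu$, which satisfies $\partial_\nu f-\frac12\partial_\mu^2f=0$. Take a smooth, compactly supported $u$ that equals $(\mu-\mu_0)^2$ near a point $(\mu_0,\nu_0)$, and put
\[
h=-\partial_\nu u-\tfrac12\partial_\mu^2u.
\]
Integration by parts shows that adding a multiple of $h$ to the mixing density leaves \eqref{eq:model} unchanged. The mixing density itself does change, because $h(\mu_0,\nu_0)=-1$.

Our main contribution is to show that this computation already proves the general result (Theorem~\ref{thm:main}). One replaces $(\mu-\mu_0)^2$ by the monomial that matches a derivative of highest order in the equation. A single term of $h$ then survives at the chosen point, whatever the other coefficients and shifts may be.

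Three secondary results follow, none of which is used in that proof. Proposition~\ref{prop:score} is the over-parameterisation criterion of \citet{le2026}, with one proof in place of two. Proposition~\ref{prop:rough} shows that the smoothness needed to integrate by parts cannot be dispensed with. Proposition~\ref{prop:super} recovers their super-exponential example by counting zeros.

Section~\ref{sec:notation} sets out the notation, and Section~\ref{sec:literature} compares our argument with earlier ones. Section~\ref{sec:barriers} states the theorem and illustrates it. Section~\ref{sec:identifiable} concerns the two identifiable kernels, and Section~\ref{sec:discussion} closes the article. All proofs are given in the Supplementary Material.

\section{Notation and preliminary concepts}\label{sec:notation}

The sample space $\mathcal X$ carries a $\sigma$-finite measure $\lambda$. The parameter space $\Theta\subset\mathbb R^d$ is compact, with non-empty interior $\Theta^\circ$, and $\mathcal P(\Theta)$ is the set of Borel probability measures on it. A \emph{kernel} is a jointly measurable $f\ge0$ with $\int f(x\mid\theta)\,\lambda(dx)=1$ for all $\theta$. For a finite signed measure $H$ on $\Theta$, we put $\mathcal AH=\int f(\cdot\mid\theta)\,H(d\theta)$, an element of $L^1(\lambda)$. For a non-negative $G$ we also write $p_G=\mathcal AG$. By Tonelli's theorem, $\int p_G\,d\lambda=G(\Theta)$. If $\mathcal A$ is injective, the model is identifiable.

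Multi-indices $\alpha,\beta\in\mathbb N_0^d$ have their usual meaning, as do $|\alpha|$, $\alpha!$, $\theta^\alpha$ and $\partial^\alpha$. We write $C_c^\infty(B)$ for the smooth functions with compact support in an open set $B$. Such functions, and their products with functions on $B$, are extended by zero to $\mathbb R^d$.

\section{Relation to existing work}\label{sec:literature}

The failure of identifiability for unrestricted normal mixtures goes back to \citet{teicher1960}. For finite mixtures, \citet{ho2016} showed that linear relations among the parameter derivatives of the kernel slow down estimation, and \citet{gupta2026} derived non-identifiability of Dirichlet mixtures from a shift identity. For the Gaussian kernel, \citet{nguyen2026} represent every compactly supported null measure of $\mathcal A$ as the adjoint heat operator applied to a compactly supported potential, and use this to study parameter sets with empty interior. Producing an invisible source by applying the adjoint operator to a compactly supported function is also a classical device in inverse problems, where such sources are called non-radiating \citep{devaney1973,marengo2000}.

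The closest work is \citet{le2026}, which contains the only proofs of the general theorems that we know. The perturbation \eqref{eq:h} below is theirs, and so is the use of integration by parts. Our proof removes three parts of their argument. First, they obtain a non-zero perturbation indirectly. They apply the operator to a cut-off monomial to see that it is non-zero, and then transfer this to the adjoint by contradiction, pairing against all test functions. We insert a cut-off monomial of \emph{maximal} degree into the adjoint itself, where the value can be read off. Second, they give another proof for shifts, in which the translated balls are shown to be disjoint, the operator is split into one piece per shift, and the first argument is applied to a non-trivial piece. Our evaluation covers shifts as it stands. Third, they prove in a separate step that the perturbation has integral zero. We check the total mass last, when it follows from the equality of the two mixture densities.

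\section{PDE barriers through a single evaluation}\label{sec:barriers}

\subsection{Non-identifiability with or without shifts}

The following definition combines Definitions~1 and~4 of \citet{le2026}.

\begin{definition}\label{def:operator}
Let $v_1=0,v_2,\ldots,v_J\in\mathbb R^d$ be distinct, let $r\in\mathbb N_0$, and let $U$ be open with $U+v_j\subseteq\Theta^\circ$ for all $j$. A \emph{parameter operator} on $U$ has the form
\[
(\mathcal Lw)(\theta)=\sum_{j=1}^J\sum_{|\alpha|\le r}c_{j,\alpha}(\theta)\,(\partial^\alpha w)(\theta+v_j),
\qquad c_{j,\alpha}\in C^{|\alpha|}(U).
\]
It is \emph{non-trivial} on $B\subseteq U$ if some coefficient is not identically zero on $B$. It \emph{annihilates} $f$ if, for $\lambda$-almost every $x$, the function $f(x\mid\cdot)$ is $C^r$ on $\bigcup_j(U+v_j)$ and $\mathcal Lf(x\mid\cdot)=0$ on $U$.
\end{definition}

Orders that vary with $j$ are included by setting coefficients equal to zero. Nothing is gained by letting the exceptional set of $x$ depend on $\theta$, since by continuity it suffices to consider countably many $\theta$.

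\begin{theorem}\label{thm:main}
Let $\mathcal L$ be a parameter operator on $U$ that annihilates $f$ and is non-trivial on an open set $B\subseteq U$. Let $G_*\in\mathcal P(\Theta)$ satisfy $G_*(d\theta)\ge m\,d\theta$ on $D:=\bigcup_j(B+v_j)$, for some $m>0$. Then there is a continuous function $h\not\equiv0$, compactly supported in $D$, such that
\[
G_t(d\theta):=G_*(d\theta)+t\,h(\theta)\,d\theta,\qquad |t|\le m/\|h\|_\infty,
\]
are pairwise distinct probability measures with $p_{G_t}=p_{G_*}$ $\lambda$-almost everywhere.
\end{theorem}

The lower bound on $G_*$ holds when $G_*$ has a density that is at least $m$ almost everywhere on $D$. Taking $J=1$ and $B$ a ball therefore gives Theorem~1 of \citet{le2026}, and taking general $J$ gives their Theorem~2. The latter also assumes that the radius of $B$ is less than $\frac12\min_{i\ne j}\|v_i-v_j\|$, which is not required here.

The proof, in Appendix~\ref{app:main}, takes
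\begin{equation}\label{eq:h}
h(\theta):=\sum_{j=1}^J\sum_{|\alpha|\le r}(-1)^{|\alpha|}\,\big[\partial^\alpha(c_{j,\alpha}u)\big](\theta-v_j)
\end{equation}
for an explicit $u\in C_c^\infty(B)$. This function depends only on $\mathcal L$ and $B$, so the same $h$ serves for every admissible $f$ and $G_*$.

\subsection{Over-parameterised kernels}

An annihilating operator is always available when the score depends polynomially on fewer statistics than there are parameters.

\begin{proposition}[\citealp{le2026}, Propositions 1 and 2]\label{prop:score}
Suppose that each $f(x\mid\cdot)$ is smooth on $\Theta^\circ$ and that
\[
\partial_{\theta_i}f(x\mid\theta)=P_i(S(x);\theta)\,f(x\mid\theta),\qquad i=1,\ldots,d,
\]
where $S:\mathcal X\to\mathbb R^q$ and each $P_i(\cdot\,;\theta)$ is a polynomial of degree at most $p$ with coefficients smooth in $\theta$. If $q<d$, then on some non-empty open set $f$ is annihilated by a parameter operator with $J=1$ in which a derivative of positive order has coefficient $1$.
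\end{proposition}

Smoothly parameterised exponential families are the case $p=1$. We keep the dimension count of \citet{le2026}, and replace their analysis of ranks and minors by stopping at the first linear dependence.

\subsection{Examples}

The Gaussian kernel was treated in the introduction. In the two examples below, the parameter is $\theta=(a,b)$, and $u$ is supported in a small ball around $\theta_0=(a_0,b_0)$ whose shifts lie in $\Theta^\circ$.

\paragraph{Gamma kernel.} With shape $a$ and rate $b$, we have
\[
\tfrac ba\,\partial_bf(x\mid a,b)-f(x\mid a,b)+f(x\mid a+1,b)=0.
\]
Formula \eqref{eq:h} reads $h(a,b)=-\partial_b\{\tfrac ba\,u(a,b)\}-u(a,b)+u(a-1,b)$. Choosing $u=b-b_0$ near $\theta_0$ gives $h(\theta_0)=-b_0/a_0$.

\paragraph{Beta kernel.} Here the relation contains no derivatives:
\[
\tfrac a{a+b}f(x\mid a+1,b)+\tfrac b{a+b}f(x\mid a,b+1)-f(x\mid a,b)=0.
\]
The matching monomial is the constant $1$, and choosing $u=1$ near $\theta_0$ gives $h(\theta_0)=-1$.

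\section{Two identifiability-preserving kernels}\label{sec:identifiable}

\subsection{A parameter PDE with a rough coefficient}

Formula \eqref{eq:h} differentiates the coefficients of $\mathcal L$. One might hope to avoid this through an argument that uses only the linear dependence of the derivatives of $f$ at each point. The next result rules that out.

\begin{proposition}\label{prop:rough}
Let $\Theta=[0,1]^2$, with coordinates $(s,y)$, and let $W\in C^1([0,1])$ have a nowhere differentiable derivative. There is a kernel on a countable sample space such that every $f(x\mid\cdot)$ belongs to $C^3(\Theta^\circ)$ and satisfies
\begin{equation}\label{eq:rough}
\partial_y\partial_s^2f-W(s)\,\partial_s^2f=0,
\end{equation}
and yet $\mathcal A$ is injective.
\end{proposition}

A primitive of the Weierstrass function is an admissible $W$. The only hypothesis of Theorem~\ref{thm:main} that fails in \eqref{eq:rough} is that the coefficient of $\partial_s^2$ is $C^1$ instead of $C^2$.

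\subsection{The super-exponential kernel}

For $a,b>0$, let $\Theta=[-a,a]\times[-b,b]$ and let $\lambda$ be the Lebesgue measure on $\mathbb R$. Consider
\begin{equation}\label{eq:super}
f(x\mid\theta)=\exp\big\{\theta_1x+(\theta_2-2b)e^{x^2}-A(\theta)\big\},
\end{equation}
where the normalising function $A$ is continuous on $\Theta$.

\begin{proposition}[\citealp{le2026}, Proposition 6(b)]\label{prop:super}
For the kernel \eqref{eq:super}, $\mathcal A$ is injective.
\end{proposition}

The original proof runs an induction on Taylor coefficients and relies on a logarithmic-integral bound derived from Carleman's formula. Ours starts from the same Laplace transform and then uses the classical bound on the number of zeros of an entire function. The point is that $e^{z^2}$ takes each non-zero value too often.

\section{Discussion}\label{sec:discussion}

Both PDE barriers of \citet{le2026} come down to two facts about the function \eqref{eq:h}. It is orthogonal to the kernel, and one of its values is a non-zero multiple of a leading coefficient. The mechanism is the one they identified, and what we have shortened is its verification. Proposition~\ref{prop:rough} shows that any proof must make use of the smoothness of the coefficients, since $C^{|\alpha|}$ cannot be replaced by $C^{|\alpha|-1}$. We have not determined the weakest smoothness that suffices for particular classes of operators.

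\clearpage
\begin{center}
{\bf\LARGE Supplementary Material}
\end{center}
\appendix

\section{Proofs of the results in the main text}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Step 1: The measures are distinct.}
Among the coefficients that are not identically zero on $B$, choose $c_{k,\beta}$ with $|\beta|$ maximal, and choose $\theta_0\in B$ with $c_{k,\beta}(\theta_0)\ne0$. Let $u\in C_c^\infty(B)$ equal $(\theta-\theta_0)^\beta$ near $\theta_0$ and vanish near the points $\theta_0+v_k-v_j$, $j\ne k$. The function $h$ in \eqref{eq:h} is continuous and compactly supported in $D$. At $\theta_0+v_k$, its terms with $j\ne k$ vanish. The remaining non-zero terms have $|\alpha|\le|\beta|$, and the only non-zero derivative of $u$ at $\theta_0$ is $\partial^\beta u(\theta_0)=\beta!$. By the Leibniz rule,
\[
h(\theta_0+v_k)=(-1)^{|\beta|}\,\beta!\,c_{k,\beta}(\theta_0)\ne0.
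\]
Hence the measures $G_t$ are distinct. They are non-negative because $|th|\le m$.

\medskip\noindent
\emph{Step 2: The mixtures coincide.}
In each term of $\int f(x\mid\theta)h(\theta)\,d\theta$, replace $\theta$ by $\theta+v_j$ and integrate by parts. There are no boundary terms, since $u$ has compact support in $B$. Thus, for $\lambda$-almost every $x$,
\[
p_{G_t}(x)=p_{G_*}(x)+t\int_Bu(\theta)\,\mathcal Lf(x\mid\theta)\,d\theta=p_{G_*}(x).
\]
Integrating over $x$ gives $G_t(\Theta)=G_*(\Theta)=1$. \qed

\subsection{Proof of Proposition~\ref{prop:score}}

If $Q(\cdot\,;\theta)$ is a polynomial with smooth coefficients, then $\partial_{\theta_i}(Qf)=(\partial_{\theta_i}Q+P_iQ)f$. By induction, $\partial^\alpha f=Q_\alpha(S(x);\theta)f$, where $Q_\alpha$ has smooth coefficients and degree at most $p|\alpha|$. Since $q<d$, we can fix $M$ with $\binom{M+d}{d}>\binom{pM+q}{q}$. The polynomials $Q_\alpha$ with $|\alpha|\le M$ are then linearly dependent at every $\theta$.

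List them as $R_1=Q_0=1,R_2,\ldots$, with multi-indices $\alpha_1=0,\alpha_2,\ldots$, and identify each with its vector of coefficients. Let $N\ge2$ be the least index such that $R_1,\ldots,R_N$ are dependent at every $\theta\in\Theta^\circ$. The set $U$ on which the Gram matrix $\Gamma$ of $R_1,\ldots,R_{N-1}$ is invertible is open, and it is non-empty by minimality. On $U$ we have $R_N=\sum_{i<N}a_iR_i$, where $a=\Gamma^{-1}(\langle R_i,R_N\rangle)_{i<N}$ is smooth. Hence $\partial^{\alpha_N}-\sum_{i<N}a_i\partial^{\alpha_i}$ annihilates $f$ on $U$. \qed

\subsection{Proof of Proposition~\ref{prop:rough}}

\emph{Step 1: The kernel.}
The functions
\[
y^k\qquad\text{and}\qquad\int_0^s(s-\sigma)\,\sigma^ke^{yW(\sigma)}\,d\sigma,\qquad k\in\mathbb N_0,
\]
are continuous on $\Theta$, and their second derivatives in $s$ are $0$ and $s^ke^{yW(s)}$. They are $C^3$ and solve \eqref{eq:rough}. List them as $w_1,w_2,\ldots$, and define a kernel on $\mathbb Z\setminus\{0\}$, with the counting measure, by
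\[
f(\pm n\mid\theta):=2^{-n-1}\big(1\pm w_n(\theta)/\|w_n\|_\infty\big),\qquad n\ge1.
\]
This kernel also solves \eqref{eq:rough}. Suppose that $\mathcal AH=0$. Subtracting the values at $n$ and $-n$ gives $\int w_n\,dH=0$ for all $n$.

\medskip\noindent
\emph{Step 2: Roughness forces further integrals to vanish.}
For $n\in\mathbb N_0$ and $\sigma\in[0,1]$, put
\[
M_n(\sigma):=\int(s-\sigma)_+\,y^ne^{yW(\sigma)}\,H(ds,dy),\qquad
N_n(\sigma):=\int\mathbf 1\{s>\sigma\}\,y^ne^{yW(\sigma)}\,H(ds,dy).
\]
Each $M_n$ is Lipschitz. Each $N_n$ has bounded variation, because the variation in $\sigma$ of its integrand is bounded uniformly in $(s,y)$. Apart from the countably many $\sigma$ with $|H|(\{\sigma\}\times[0,1])>0$, dominated convergence gives
\[
M_n'(\sigma)=W'(\sigma)M_{n+1}(\sigma)-N_n(\sigma),\qquad 0<\sigma<1.
\]
By Step~1 and Fubini's theorem, $\int_0^1\sigma^kM_0(\sigma)\,d\sigma=0$ for all $k$, so $M_0\equiv0$. Suppose that $M_n\equiv0$ but $M_{n+1}\not\equiv0$. Then $M_{n+1}$ has no zero on some non-degenerate closed interval $I$. On a dense subset of $I$, the continuous function $W'$ agrees with $N_n/M_{n+1}$, which has bounded variation on $I$. It follows that $W'$ has bounded variation on $I$ and is therefore differentiable almost everywhere there, a contradiction. Thus $M_n\equiv0$ for all $n$.

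\medskip\noindent
\emph{Step 3: Conclusion.}
For fixed $\sigma$, the functions $y^ne^{yW(\sigma)}$ span a dense subspace of $C([0,1])$. Hence $H$ integrates $(s-\sigma)_+\varphi(y)$ to zero for all $\sigma\in[0,1]$ and all continuous $\varphi$. By Step~1, it also integrates $\varphi(y)$ to zero. These functions span all products $\psi(s)\varphi(y)$ with $\psi$ continuous and piecewise linear, so their span is dense in $C(\Theta)$. Therefore $H=0$. \qed

\subsection{Proof of Proposition~\ref{prop:super}}

We use the following consequence of Jensen's formula: an entire function $g\not\equiv0$ with $|g(z)|\le Ce^{a|z|}$ has $O(R)$ zeros in the disc $|z|\le R$ \citep[Chapter~5, Theorem~2.1]{stein2003}.

Suppose that $\mathcal AH=0$, and define the entire function
\[
F(z,w):=\int_\Theta e^{z\theta_1+w\theta_2-A(\theta)}\,H(d\theta),\qquad (z,w)\in\mathbb C^2.
\]
It satisfies $|F(z,w)|\le C_we^{a|z|}$. The entire function $z\mapsto F(z,e^{z^2})$ vanishes at almost every real $z$, and hence everywhere. Fix $w=e^\tau\ne0$. Then $F(\cdot,w)$ vanishes at every $z$ with $z^2\in\tau+2\pi i\mathbb Z$, and the number of such points with $|z|\le R$ grows like $R^2$. So $F(\cdot,w)\equiv0$ for every $w\ne0$, and $F\equiv0$ by continuity. In particular, the Fourier transform of $e^{-A(\theta)}H(d\theta)$ vanishes, which gives $H=0$. \qed

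\end{document}
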